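\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\lca}{\operatorname{lca}}
\newcommand{\CC}{\mathtt{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rel}{\trianglelefteq}
\newcommand{\axiom}[1]{\textnormal{\textbf{(#1)}}}
\newcommand{\Real}{\textnormal{\textsc{Real}}}

\title{Tractable and Intractable Least Common Ancestor Constraints\\ on DAGs and Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

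\begin{document}
\maketitle

\begin{abstract}
Lindeberg et al.\ characterized the collections of comparisons between least common ancestors (LCAs) of pairs of leaves that can be realized by a directed acyclic graph (DAG), and showed that they can be recognized in polynomial time. Later work added forbidden comparisons and rooted triples.

We determine how far this theorem extends. First, we generalize the characterization to all Horn formulas about LCAs of leaf sets of any size, where the LCAs need not be well-defined. This covers the earlier variants and yields a quadratic-time algorithm, whose exponent is optimal under the Strong Exponential Time Hypothesis. Second, we prove a dichotomy. If the original constraints are supplemented by finitely many types of Boolean conditions on well-defined LCAs, then realizability is decidable in quadratic time when all these types are Horn, and is NP-complete otherwise. Third, we answer questions of Lindeberg et al.\ on simple realizations. It is NP-hard to decide realizability by level-$k$ networks, for every $k\geq1$, and by binary, tree-child or normal networks. On $n$ leaves, it is NP-hard to approximate the minimum number of hybrids or the minimum level within $n^{2-\varepsilon}$, and the minimum number of vertices within $n^{1-\varepsilon}$. These exponents are best possible.
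\end{abstract}

\section{Introduction}

A least common ancestor (LCA) of a set $A$ of leaves in a directed acyclic graph (DAG) is a lowest vertex from which all of $A$ can be reached. If there is exactly one, it is denoted by $\lca(A)$. Aho et al.~\cite{Aho} asked when a rooted tree can meet a list of conditions of the form ``$\lca(ab)$ lies strictly below $\lca(cd)$'', with $a\neq b$ and $c\neq d$, and answered the question with their algorithm \textsc{Build}. We call such conditions \emph{Aho constraints}.

Lindeberg, Alfonsson, Moulton, Scholz and Hellmuth~\cite{LAMSH} solved the corresponding problem for DAGs, also allowing equalities between LCAs. Their main theorem says that a collection of constraints is realizable if and only if two conditions involving its closure hold, if and only if a canonical DAG realizes it \cite[Thm.~31]{LAMSH}. This can be tested in polynomial time, even in the presence of incomparability constraints. Ebert and Hellmuth~\cite{EH} extended the result to forbidden comparisons, and Ebert, Lindeberg and Hellmuth~\cite{ELH} to required and forbidden rooted triples. The information that LCA comparisons carry about a network is studied in~\cite{HLM}.

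These papers treat particular kinds of constraints, all on pairs of leaves. It is natural to ask for the full range of constraints that can be handled efficiently. It is also natural to ask for a simple realizing network. The complexity of minimizing the number of vertices, the number of hybrids, or the number of hybrids per biconnected component was left open in \cite[Sec.~9]{LAMSH}, as was realizability within a given class of networks. We address both questions.

The paper proceeds as follows. Section~\ref{sec:basics} fixes the notation. In Section~\ref{sec:closure} we define a closure and a canonical network for statements about LCAs of arbitrary leaf sets. In Section~\ref{sec:horn} we use them to characterize the satisfiable \emph{Horn systems} of such statements (Theorem~\ref{thm:char}) and to recognize them in quadratic time (Theorem~\ref{thm:time}). The realization problems of \cite{LAMSH,EH,ELH} are special cases. Section~\ref{sec:sim} shows that Aho constraints can simulate much more general conditions. One consequence is that the quadratic running time is conditionally optimal. The other is our main result, Theorem~\ref{thm:dichotomy} in Section~\ref{sec:dichotomy}: adding \emph{any} non-Horn condition on well-defined LCAs to the Aho constraints makes realizability NP-complete. For instance, one can efficiently prescribe that LCAs are incomparable, but prescribing that they are comparable is NP-complete. In Section~\ref{sec:restricted} we show that finding simple realizations is hard, with optimal inapproximability exponents (Theorem~\ref{thm:gaps} and Corollary~\ref{cor:approx}). Section~\ref{sec:outlook} describes what remains open.

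Several of our tools are classical. Closure under implications, and its computation with counters, come from database theory and Horn satisfiability \cite{Arm,BB,DG}. The link between unique LCAs and set systems closed under intersection is developed in~\cite{SCHS}. Dichotomies in which Horn formulas mark the boundary go back to Schaefer~\cite{Sch} and are known for other structures, including posets \cite{BJO,KP}; see also \cite{BHK} for set constraints. Our hardness proof follows the usual plan of such results, which is to extract a disjunction from a non-Horn condition. Finally, colouring problems were used in \cite{JNS,JLL} to prove hardness for galled networks that contain given triples as topological minors, and for smallest supertrees.

\section{Basics}\label{sec:basics}

\paragraph{Sets and Graphs.}
We mostly use the terminology of \cite{LAMSH}. Throughout, $X$ is a finite non-empty set, and $ab$ abbreviates $\{a,b\}$. A set system on $X$ is \emph{grounded} if its members are non-empty and include all singletons. It is a \emph{closed clustering system} if, in addition, it contains $X$ and all non-empty intersections of its members.

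A \emph{DAG on $X$} is a DAG whose leaves (vertices of out-degree zero) are the elements of $X$. We write $u\preceq v$, and say that $v$ is \emph{above} $u$, if there is a directed path from $v$ to $u$, possibly of length zero. If also $u\neq v$, we write $u\prec v$. The \emph{cluster} of $v$ is $\CC(v)=\{x\in X\mid x\preceq v\}$. A \emph{network} is a DAG with one root, and a \emph{hybrid} is a vertex of in-degree at least two. A DAG is \emph{phylogenetic} if every vertex of out-degree one is a hybrid.

\paragraph{Least common ancestors.}
For $\emptyset\neq A\subseteq X$, the \emph{common ancestors} of $A$ are the vertices $v$ with $A\subseteq\CC(v)$. If exactly one of them is $\preceq$-minimal, we denote it by $\lca(A)$ and call $\lca(A)$ \emph{well-defined}. Every common ancestor is above a minimal one. Hence
\begin{equation}\label{eq:basic}
\text{if $\lca(A)$ is well-defined and $A\subseteq\CC(v)$, then $\lca(A)\preceq v$.}
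\end{equation}
In the Hasse diagram of a closed clustering system, $\lca(A)$ is always well-defined: it is the smallest member containing $A$.

Let $R$ be a relation on the one- and two-element subsets of $X$. A DAG \emph{strictly realizes} $R$ if, for all $(A,B)\in R$, both LCAs are well-defined and $\lca(A)\prec\lca(B)$. The DAG \emph{realizes} $R$ if the same holds with one change: $\lca(A)=\lca(B)$ is required instead whenever $(B,A)$ lies in the transitive closure of $R$. Thus an Aho constraint is a pair $(ab,cd)$, with $a\neq b$ and $c\neq d$, that is to be strictly realized.

\begin{definition}[Atoms and profiles]
Let $\cS$ be a grounded set system on $X$. An \emph{atom} (over $\cS$) is an expression $A\to x$ with \emph{left side} $A\in\cS$ and $x\in X$. It is \emph{true} in a DAG $G$ if $\lca(A)$ is well-defined and $x\preceq\lca(A)$. The \emph{profile} $\pi(G)$ is the set of atoms over $\cS$ that are true in $G$.
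\end{definition}

For $A,B\in\cS$, let $A\rel B$ denote the conjunction of the atoms $A\to a$ and $B\to a$ for all $a\in A$. By \eqref{eq:basic}, it is true precisely if both LCAs are well-defined and $\lca(A)\preceq\lca(B)$. Therefore every Boolean statement about the existence and the relative position of LCAs is a Boolean formula in atoms.

\paragraph{Colourings.}
The chromatic number $\chi(F)$ of a graph or hypergraph $F$ is the least number of colours in a vertex colouring without a monochromatic edge. We use the following results.

\begin{theorem}\label{thm:known}
The following problems are NP-hard.
\begin{enumerate}
\item Deciding whether a $3$-uniform hypergraph $F$ has $\chi(F)\leq2$ \cite{Lov}.
\item For fixed $c\geq2$, distinguishing $3$-uniform hypergraphs with $\chi(F)\leq 2$ from those with $\chi(F)>c$ \cite{DRS}.
\item For fixed $0<\delta<1/2$, distinguishing $\nu$-vertex graphs with $\chi(F)\leq\nu^{\delta}$ from those with $\chi(F)\geq\nu^{1-\delta}$ \cite{FK,Zuc}.
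\end{enumerate}
\end{theorem}

\section{The Closure and the Canonical Network}\label{sec:closure}

In this section we fix $\cS$ and determine which atoms are forced by a given set $P$ of atoms. A set $C\subseteq X$ is \emph{$P$-closed} if $x\in C$ whenever $(A\to x)\in P$ and $A\subseteq C$. Let $\gen{A}_P$, or simply $\gen{A}$, be the smallest $P$-closed superset of $A$. We call $P$ \emph{proper} if all singletons are $P$-closed.

\begin{definition}[Closure]
A set $A\in\cS$ is \emph{anchored} by $P$ if $\gen{A}=\gen{B}$ for some $B$ that is a singleton or the left side of an atom in $P$. We put
\[
P^+=\{A\to x \mid A\in\cS\text{ is anchored and }x\in\gen{A}\}.
\]
\end{definition}

Clearly $P\subseteq P^+$. Moreover, $\gen{A}=\gen{B}$ means that $A\subseteq\gen{B}$ and $B\subseteq\gen{A}$. Hence $P\subseteq Q$ implies $P^+\subseteq Q^+$.

\begin{lemma}\label{lem:sound}
If $P\subseteq\pi(G)$, then all clusters of $G$ are $P$-closed, $P$ is proper, and $P^+\subseteq\pi(G)$.
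\end{lemma}
\begin{proof}
If $(A\to x)\in P$ and $A\subseteq\CC(v)$, then $x\preceq\lca(A)\preceq v$ by \eqref{eq:basic}. So clusters are $P$-closed. This applies to the clusters of leaves, and so $P$ is proper. It also follows that $A$ and $\gen{A}$ always have the same common ancestors. If $A$ is anchored, it therefore has the same common ancestors as a set $B$ whose LCA is well-defined. Thus $\lca(A)$ is well-defined, and its cluster contains $\gen{A}$.
\end{proof}

For the converse, we must destroy the uniqueness of the LCA of every set that is not anchored. For a pair $ab$, this is done in \cite[Lem.~43]{LAMSH} and \cite{EH} by adding two vertices with cluster $ab$. Larger sets need more care.

\begin{example}
Let $P=\{ab\to c,\ cd\to e\}$. The set $\{a,b,c\}$ is anchored, so its LCA is forced to be well-defined although it is not a left side. The set $\{a,b,d\}$ is not anchored, but by Lemma~\ref{lem:sound} it cannot be a cluster. The two vertices have to be placed at $\gen{\{a,b,d\}}=\{a,b,c,d,e\}$.
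\end{example}

\begin{definition}[Canonical network]
Let $P$ be proper. For each distinct set $C$ of the form $\gen{A}$ with $A\in\cS$, take one vertex with label $C$ if $A$ is anchored, and two such vertices otherwise. This choice depends only on $C$. Order the vertices by proper inclusion of their labels, form the Hasse diagram, and identify the vertex labelled $\{x\}$ with $x$. If there are several roots, add a new vertex as their common parent. The result is the \emph{canonical network} $\cN_P$.
\end{definition}

\begin{proposition}\label{prop:canon}
If $P$ is proper, then $\cN_P$ is a phylogenetic network on $X$ with $\pi(\cN_P)=P^+$.
\end{proposition}
\begin{proof}
Every singleton is the label of exactly one vertex. Hence the leaf set is $X$, and the cluster of a labelled vertex is its label. The label of a non-leaf vertex is the union of the strictly smaller labels of its children, so there are at least two children. An added root also has at least two children. Thus $\cN_P$ is a phylogenetic network.

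Let $A\in\cS$. Since labels are $P$-closed, a label contains $A$ if and only if it contains $\gen{A}$. The minimal common ancestors of $A$ are therefore the vertices labelled $\gen{A}$. So $\lca(A)$ is well-defined if and only if $A$ is anchored, and in this case its cluster is $\gen{A}$.
\end{proof}

\section{Characterization of Satisfiable Horn Systems}\label{sec:horn}

A \emph{Horn system} $\Phi$ is a finite set of \emph{clauses}
\[
\alpha_1\wedge\dots\wedge\alpha_r\ \Rightarrow\ \beta\qquad(r\geq0),
\]
whose \emph{premises} $\alpha_i$ are atoms and whose \emph{head} $\beta$ is an atom or $\bot$ (false). Here $\cS$ consists of the singletons and the left sides that occur in $\Phi$. A DAG \emph{satisfies} $\Phi$ if all clauses are true in it.

Put $P_0=\emptyset$. Obtain $P_{j+1}$ from $P_j$ by adding every atom that is the head of a clause whose premises all lie in $P_j^+$. Let $P_\Phi$ be the set at which this sequence stabilizes. The next result generalizes \cite[Thm.~31 and 44]{LAMSH}.

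\begin{theorem}\label{thm:char}
For a Horn system $\Phi$, the following statements are equivalent.
\begin{enumerate}
\item Some DAG on $X$ satisfies $\Phi$.
\item $P_\Phi$ is proper, and no clause with head $\bot$ has all its premises in $P_\Phi^+$.
\item $P_\Phi$ is proper, and the canonical network $\cN_{P_\Phi}$ satisfies $\Phi$.
\end{enumerate}
In this case, $P_\Phi^+$ consists of exactly those atoms that are true in every DAG satisfying $\Phi$.
\end{theorem}
\begin{proof}
Let $G$ satisfy $\Phi$. If $P_j\subseteq\pi(G)$, then $P_j^+\subseteq\pi(G)$ by Lemma~\ref{lem:sound}, and so $P_{j+1}\subseteq\pi(G)$. By induction, $P_\Phi\subseteq\pi(G)$. Lemma~\ref{lem:sound} now shows that $P_\Phi$ is proper and $P_\Phi^+\subseteq\pi(G)$. This gives (2).

Assume (2). By Proposition~\ref{prop:canon}, the canonical network has profile $P_\Phi^+$. If all premises of a clause lie in this set, then the head is not $\bot$, and so it lies in $P_\Phi\subseteq P_\Phi^+$. This gives (3), which implies (1). Finally, $P_\Phi^+$ is contained in the profile of every satisfying DAG and equals the profile of one of them.
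\end{proof}

The \emph{size} $m$ of $\Phi$ is $\sum_{A\in\cS}|A|$ plus the total length of the clauses, where each set is listed once and then referred to by an index. Note that $|X|\leq|\cS|\leq m$.

\begin{theorem}\label{thm:time}
In $O(|\cS|\,m)\subseteq O(m^2)$ time, one can decide whether $\Phi$ is satisfiable and, if so, construct a phylogenetic network that satisfies it.
\end{theorem}
\begin{proof}
We maintain a set $P$ of atoms, a set $K_A$ for each $A\in\cS$, and marks on members of $\cS$. Initially $P=\emptyset$, $K_A=A$, and the singletons are marked. Call $A\to x$ \emph{verified} if $A$ is marked and $x\in K_A$. Apply the following rules until nothing changes.
\begin{itemize}
\item[\axiom{R1}] If $(B\to x)\in P$ and $B\subseteq K_A$, add $x$ to $K_A$.
\item[\axiom{R2}] Mark the left side of each atom in $P$. If $B$ is marked, $B\subseteq K_A$ and $A\subseteq K_B$, mark $A$.
\item[\axiom{R3}] If all premises of a clause are verified and its head is an atom, add the head to $P$.
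\end{itemize}
By induction, at all times $P\subseteq P_\Phi$, $K_A\subseteq\gen{A}_{P_\Phi}$, and every marked set is anchored by $P_\Phi$. At termination, $K_A=\gen{A}_P$ and the verified atoms are those of $P^+$. Then \axiom{R3} and monotonicity give $P_j\subseteq P$ for all $j$. Hence $P=P_\Phi$, and Condition~(2) of Theorem~\ref{thm:char} can be read off.

For the running time, store $|B\setminus K_A|$ for all $A,B\in\cS$, and store the number of unverified premises of each clause. When $x$ enters $K_A$, we update the counters of the sets $B$ that contain $x$. In total this costs $O(|\cS|\sum_B|B|)$. For each $A$, an atom $B\to x$ of $P$ is examined for \axiom{R1} at most twice: when it enters $P$, and when $|B\setminus K_A|$ becomes zero. This costs $O(|\cS|\,m)$. A pair $A,B$ is examined for \axiom{R2} only when one of its two counters becomes zero or one of the two sets is marked, which costs $O(|\cS|^2)$. Each atom becomes verified at most once, so \axiom{R3} costs $O(|\cS||X|+m)$.

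The final counters give the inclusions among the sets $\gen{A}$, and thus the order $\prec$ of $\cN_{P_\Phi}$. Taking all comparable pairs as arcs yields a phylogenetic network with the same profile. (Its transitive reduction is $\cN_{P_\Phi}$.)
\end{proof}

Table~\ref{tab:horn} expresses the constraints of \cite{LAMSH,EH,ELH} as Horn systems. Here a conjunction in the head stands for one clause per atom. A triple $ab|c$ is \emph{displayed} if the three LCAs are well-defined and $\lca(ab)\prec\lca(ac)=\lca(bc)$, so a required triple combines the first two rows.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
Condition & Clauses\\ \hline
$\lca(A)\prec\lca(B)$ & $A\rel B$;\quad $B\rel A\Rightarrow\bot$\\
$\lca(A)=\lca(B)$ & $A\rel B$;\quad $B\rel A$\\
$\lca(A)$ is well-defined & $A\rel A$\\
$\lca(A)$, $\lca(B)$ are incomparable & $A\rel A$;\ \ $B\rel B$;\ \ $A\rel B\Rightarrow\bot$;\ \ $B\rel A\Rightarrow\bot$\\
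$\lca(A)\preceq\lca(B)$ is forbidden & $A\rel B\Rightarrow\bot$\\
$\lca(A)\prec\lca(B)$ is forbidden & $A\rel B\Rightarrow B\rel A$\\
$ab|c$ is not displayed & $(ab\rel ac)\wedge(ac\rel bc)\wedge(bc\rel ac)\Rightarrow ac\rel ab$
\end{tabular}
\caption{Some Horn conditions. The last three also hold if one of the LCAs is not well-defined.}\label{tab:horn}
\end{table}

To realize a relation $R$, a pair $(A,B)\in R$ needs equality exactly if $A$ and $B$ lie in the same strongly connected component of the digraph $R$. These components can be found in linear time. We obtain the following.

\begin{corollary}\label{cor:relations}
Realizability and strict realizability of a relation $R$ can be decided in $O((|X|+|R|)^2)$ time. The same bound holds for any mixture $R$ of required and forbidden triples and of the conditions in Table~\ref{tab:horn} on sets of bounded size.
\end{corollary}

\section{The Expressive Power of Aho Constraints}\label{sec:sim}

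We now show that, with auxiliary leaves, Aho constraints can impose two general kinds of conditions on clusters. Let $\Sigma$ be a set of atoms on $X$ whose left sides have at least two elements. Let $\Delta$ be a set of pairs $(A,B)$ of non-empty subsets of $X$. A set system \emph{obeys} $(\Sigma,\Delta)$ if all its members are $\Sigma$-closed and, for each $(A,B)\in\Delta$, some member $C$ satisfies $A\subseteq C$ and $B\not\subseteq C$.

\begin{lemma}\label{lem:sim}
In linear time one can construct a set $R$ of Aho constraints on a leaf set $Z\supseteq X$ with the following properties.
\begin{enumerate}
\item[(a)] If a DAG on $Z$ strictly realizes $R$, then the sets $\CC(v)\cap X$ obey $(\Sigma,\Delta)$.
\item[(b)] Let $\fC$ be a closed clustering system on $X$ that obeys $(\Sigma,\Delta)$. Then some network on $Z$ strictly realizes $R$ and has the following property: for all non-empty $A\subseteq X$, $\lca(A)$ is well-defined and $\CC(\lca(A))\cap X$ is the smallest member of $\fC$ containing $A$.
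\end{enumerate}
\end{lemma}
\begin{proof}
We first build a set $\Sigma'$ of atoms with two-element left sides. Each atom of $\Sigma$ and each pair of $\Delta$ receives its own new leaves.
\begin{itemize}
\item For $\{b_1,\dots,b_r\}\to x$ in $\Sigma$, put $u_1=b_1$ and $u_r=x$, and take new leaves $u_2,\dots,u_{r-1}$. Add the atoms $u_{i-1}b_i\to u_i$ for $2\leq i\leq r$.
\item For $(A,\{b_1,\dots,b_r\})\in\Delta$, take new leaves $p,q_0,\dots,q_r$. Add the atoms $pq_0\to a$ for $a\in A$, the atoms $q_{i-1}b_i\to q_i$ for $1\leq i\leq r$, and $pq_r\to q_0$.
\end{itemize}
Give each old and new leaf $y$ a \emph{twin} $y'$, and let $Z$ be the set of all leaves. Let $R$ consist of $(yy',ab)$ for each $ab\to y$ in $\Sigma'$, together with $(pq_0,pq_r)$ for each pair in $\Delta$.

(a) All atoms of $\Sigma'$ are true in a DAG that strictly realizes $R$. By Lemma~\ref{lem:sound}, its clusters are $\Sigma'$-closed and hence $\Sigma$-closed. For $(A,B)\in\Delta$, the cluster of $\lca(pq_0)$ contains $A$. If it contained $B$, it would contain $q_1,\dots,q_r$. Then \eqref{eq:basic} would give $\lca(pq_r)\preceq\lca(pq_0)$, a contradiction.

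(b) Let $\fC'$ consist of the non-empty sets $D\subseteq Z$ such that $D\cap X\in\fC\cup\{\emptyset\}$ and such that $a,b\in D$ implies $y,y'\in D$ for every $ab\to y$ in $\Sigma'$. This is a closed clustering system on $Z$. We show that its Hasse diagram is the required network.

Given $C\in\fC$, add to it each new leaf $u_i$ for which the corresponding $b_1,\dots,b_i$ lie in $C$, and then add the twins of all elements. Since $C$ is $\Sigma$-closed, the resulting set $\widehat C$ lies in $\fC'$, and $\widehat C\cap X=C$. So the non-empty traces of $\fC'$ on $X$ are exactly the members of $\fC$. This proves the assertion about $\lca(A)$.

Consider $(yy',ab)\in R$. The set $\{y,y'\}$ contains no left side of $\Sigma'$, so it belongs to $\fC'$. It is contained in the smallest member that contains $ab$, and it differs from that member. Hence $\lca(yy')\prec\lca(ab)$.

Consider the constraint $(pq_0,pq_r)$ of a pair $(A,B)\in\Delta$. The atom $pq_r\to q_0$ gives $\lca(pq_0)\preceq\lca(pq_r)$. Choose $C\in\fC$ with $A\subseteq C$ and $B\not\subseteq C$, and let $j<r$ be maximal with $b_1,\dots,b_j\in C$. Adding $p,q_0,\dots,q_j$ and their twins to $\widehat C$ gives a member of $\fC'$ that contains $pq_0$ but not $q_r$. So the two LCAs differ.
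\end{proof}

Applying (b) to the system of all non-empty $\Sigma$-closed sets, and using (a) for the converse, we obtain
\begin{equation}\label{eq:sim}
R\text{ is strictly realizable}\iff B\not\subseteq\gen{A}_\Sigma\text{ for all }(A,B)\in\Delta.
\end{equation}
Together with the splitting technique of Williams~\cite{Wil}, this shows that the exponent in Theorem~\ref{thm:time} and Corollary~\ref{cor:relations} is unlikely to be improvable.

\begin{proposition}\label{prop:seth}
Suppose that strict realizability of Aho constraints can be decided in $O((|X|+|R|)^{2-\varepsilon})$ time for some $0<\varepsilon<1$. Then satisfiability of Boolean circuits with $\ell$ inputs and size $g$ can be decided in $2^{(1-\varepsilon/2)\ell}g^{O(1)}$ time. In particular, the Strong Exponential Time Hypothesis \cite{IP} fails.
\end{proposition}
\begin{proof}
We may assume that the circuit consists of binary AND and OR gates applied to literals. Split the variables into two halves. For each assignment to the second half, take a copy of the circuit with these values substituted. The leaves are the literals of the first half, the gates of all copies, the constants $0$ and $1$, and two further leaves $o,z$. Let $\Sigma$ contain $\{o,1,f,f'\}\to h$ for each gate $h=f\wedge f'$, both $\{o,1,f\}\to h$ and $\{o,1,f'\}\to h$ for each gate $h=f\vee f'$, and $\{o,1,h\}\to z$ for each output $h$.

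For each assignment to the first half, let $A$ consist of $o$, $1$ and the true literals, and put $(A,\{z\})$ into $\Delta$. Then $z\in\gen{A}_\Sigma$ if and only if this assignment extends to a satisfying one. By \eqref{eq:sim}, $R$ is strictly realizable if and only if the circuit is unsatisfiable. The instance has size $2^{\ell/2}g^{O(1)}$.
\end{proof}

\section{The Dichotomy}\label{sec:dichotomy}

In this section we consider arbitrary Boolean conditions on LCAs.

\begin{definition}[Constraint types]
A \emph{constraint type} $\varphi$ is a Boolean formula in atoms on a finite set $Y$. Let $\cS_\varphi$ consist of the singletons of $Y$ and the left sides in $\varphi$. Let $M(\varphi)$ be the set of profiles, over $\cS_\varphi$, of the DAGs on $Y$ that satisfy $\varphi$. We say that
\begin{itemize}
\item $\varphi$ is \emph{Horn} if $\tau_1\cap\tau_2\in M(\varphi)$ for all $\tau_1,\tau_2\in M(\varphi)$;
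\item $\varphi$ is \emph{total} if $\lca(A)$ is well-defined for all $A\in\cS_\varphi$ in every DAG on $Y$ that satisfies $\varphi$.
\end{itemize}
A \emph{copy} of $\varphi$ on $X$ is obtained by renaming the leaves along an injective map $Y\to X$.
\end{definition}

Totality is the convention of \cite{LAMSH}, where every LCA named in a constraint has to be well-defined. Constraints with repeated leaves can be treated as types of their own.

If $G$ is a DAG on $X\supseteq Y$, the vertices above leaves of $Y$ induce a DAG on $Y$ in which the same atoms over $\cS_\varphi$ are true. So $G$ satisfies a copy of $\varphi$ if and only if the corresponding part of its profile lies in $M(\varphi)$. By Lemma~\ref{lem:sound} and Proposition~\ref{prop:canon}, the profiles are exactly the proper sets $P$ with $P=P^+$. Thus one can check mechanically whether a given type is Horn.

For a fixed finite set $\Gamma$ of constraint types, we consider two problems.
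\begin{description}
\item[$\Real(\Gamma)$:] Given $X$, a set of Aho constraints and a set of copies of members of $\Gamma$, is there a DAG on $X$ that satisfies all of them?
\item[$\Real^*(\Gamma)$:] The same question, where the input may also require atoms and forbid conjunctions of at most three atoms.
\end{description}

The next lemma extracts a disjunction from a non-Horn type.

\begin{lemma}\label{lem:choice}
If $\varphi$ is not Horn, then there are sets $\tau,U$ of atoms over $\cS_\varphi$, distinct atoms $\alpha_1,\alpha_2\in U$ and profiles $\mu_1,\mu_2\in M(\varphi)$ such that
\begin{enumerate}
\item every member of $M(\varphi)$ that contains $\tau$ meets $U$, and
\item $\tau\subseteq\mu_j$ and $\mu_j\cap U=\{\alpha_j\}$ for $j=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\tau_1,\tau_2\in M(\varphi)$ with $\tau=\tau_1\cap\tau_2\notin M(\varphi)$. The set of all atoms outside $\tau$ satisfies (1). Let $U$ be an inclusion-minimal subset of it that still does. Then $U$ meets both $\tau_1$ and $\tau_2$, but not their intersection. So it contains distinct atoms $\alpha_1,\alpha_2$. By minimality, some $\mu_j\in M(\varphi)$ contains $\tau$ and misses $U\setminus\{\alpha_j\}$. By (1), it contains $\alpha_j$.
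\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a finite set of constraint types.
\begin{enumerate}
\item If all members of $\Gamma$ are Horn, then $\Real(\Gamma)$ and $\Real^*(\Gamma)$ can be solved in quadratic time.
\item If some member of $\Gamma$ is not Horn, then $\Real^*(\Gamma)$ is NP-complete.
\item If some total member of $\Gamma$ is not Horn, then $\Real(\Gamma)$ is NP-complete.
\end{enumerate}
In particular, if all members of $\Gamma$ are total, then $\Real(\Gamma)$ is solvable in quadratic time when all of them are Horn, and is NP-complete otherwise. The same statements hold for phylogenetic networks in place of DAGs.
\end{theorem}
\begin{proof}
(1) We use the standard description of families closed under intersection \cite{McK}. Let $\varphi\in\Gamma$, and let $T$ be a set of atoms over $\cS_\varphi$. If no member of $M(\varphi)$ contains $T$, take the clause $\bigwedge T\Rightarrow\bot$. Otherwise, let $T^*\in M(\varphi)$ be the intersection of all members that contain $T$, and take the clauses $\bigwedge T\Rightarrow\beta$ for $\beta\in T^*$. Every member of $M(\varphi)$ satisfies all these clauses. Conversely, a set $T$ that satisfies them equals $T^*$. So each copy of $\varphi$ is equivalent to a Horn system of constant size, and Theorem~\ref{thm:time} applies.

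\smallskip
Next, we show that both problems lie in NP. Let $\cS$ consist of the singletons and the sets named in the instance. A certificate is a proper set $P$ of atoms such that all constraints hold when exactly the atoms of $P^+$ are declared true. If $G$ is a solution, then $\pi(G)$ is a certificate by Lemma~\ref{lem:sound}. If $P$ is a certificate, then $\cN_P$ is a solution by Proposition~\ref{prop:canon}. This also proves the last sentence of the theorem.

\smallskip
(2) Apply Lemma~\ref{lem:choice} to a non-Horn $\varphi\in\Gamma$. Let $F=(V,E)$ be a $3$-uniform hypergraph. Let $X$ be the union of disjoint copies $Y^v$ of $Y$, one for each $v\in V$. A superscript $v$ denotes the corresponding copy of a set, atom or formula. Impose the following conditions:
\begin{enumerate}
\item[(i)] $\varphi^v$ holds for all $v$;
\item[(ii)] all atoms of $\tau^v$ are true, for all $v$;
\item[(iii)] all atoms of $(U\setminus\{\alpha_1,\alpha_2\})^v$ are false, for all $v$;
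\item[(iv)] $\alpha_j^u\wedge\alpha_j^v\wedge\alpha_j^w$ is false, for all $\{u,v,w\}\in E$ and $j=1,2$.
\end{enumerate}
In a DAG that satisfies (i)--(iii), each $v$ has a colour $j\in\{1,2\}$ for which $\alpha_j^v$ is true. By (iv), no edge is monochromatic. Conversely, let $c\colon V\to\{1,2\}$ be a colouring without monochromatic edges. The disjoint union of DAGs on the sets $Y^v$ with profiles $\mu_{c(v)}^v$ then satisfies (i)--(iv). Now use Theorem~\ref{thm:known}(1).

\smallskip
(3) Suppose in addition that $\varphi$ is total. We keep (i) and replace (ii)--(iv) by Aho constraints. Let $\Sigma$ consist of the atoms in the sets $\tau^v$ whose left side is not a singleton. The other atoms of $\tau^v$ have the form $\{y\}\to y$ and are always true. Let $\Delta$ contain $(A,\{x\})$ for each atom $A\to x$ in (iii). For $\{u,v,w\}\in E$ and $\alpha_j=(A\to x)$, let it also contain
\[
(A^u\cup A^v\cup A^w,\ \{x^u,x^v,x^w\}).
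\]
The instance of $\Real(\Gamma)$ consists of the copies $\varphi^v$ and the set $R$ on $Z$ given by Lemma~\ref{lem:sim}.

Let $G$ be a solution. By totality, $\lca(A^v)$ is well-defined for all $A\in\cS_\varphi$ and all $v$. Its cluster is $\Sigma$-closed by Lemma~\ref{lem:sim}(a), which gives (ii). Suppose that an atom in (iii), or a conjunction in (iv), were true. By Lemma~\ref{lem:sound}, every cluster containing the first set of the corresponding pair in $\Delta$ would contain the second set. This contradicts Lemma~\ref{lem:sim}(a). So (i)--(iv) hold, and $\chi(F)\leq2$.

Conversely, let $c$ be a colouring as above. Let $\fC$ consist of all non-empty $C\subseteq X$ such that $C\cap Y^v$ is $\mu_{c(v)}^v$-closed for every $v$. Since profiles are proper, $\fC$ is a closed clustering system. Its members are $\Sigma$-closed because $\tau\subseteq\mu_j$. For $A\in\cS_\varphi$ we have
\begin{equation}\label{eq:total}
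\gen{A}_{\mu_j}=\{x\mid (A\to x)\in\mu_j\}.
\end{equation}
Indeed, by totality the right-hand side is the cluster of $\lca(A)$ in a DAG with profile $\mu_j$. So it contains $A$ and is $\mu_j$-closed, and it is clearly contained in $\gen{A}_{\mu_j}$.

The smallest member of $\fC$ containing a given set is found by closing that set within each $Y^v$ separately. By \eqref{eq:total} and $\mu_j\cap U=\{\alpha_j\}$, the pairs in $\Delta$ that come from (iii) are therefore obeyed. So are those from (iv), since for each $j$ every edge has a vertex whose colour is not $j$. By Lemma~\ref{lem:sim}(b) and \eqref{eq:total}, some network strictly realizes $R$ and has profile $\mu_{c(v)}^v$ on each $Y^v$. It is a solution.
\end{proof}

\begin{example}[Comparability]
Let $\varphi$ say that $\lca(ab)$ and $\lca(ac)$ are well-defined and comparable. This type is total, and the two trees $ab|c$ and $ac|b$ satisfy it. The intersection of their profiles contains neither $ab\to c$ nor $ac\to b$, so it is not in $M(\varphi)$. Hence $\Real(\{\varphi\})$ is NP-complete, in contrast to the result on incomparability in \cite[Sec.~8]{LAMSH}. The same two trees show that allowing the constraint ``$ab|c$ or $ac|b$ is displayed'' gives an NP-complete problem.
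\end{example}

Totality cannot be omitted from Part~(3).

\begin{example}\label{ex:nontotal}
Let $\varphi$ say that $\lca(ab)$ or $\lca(cd)$ is well-defined. The canonical networks of $\{ab\to a\}$ and $\{cd\to c\}$ show that $\varphi$ is not Horn. Now let $G$ strictly realize the Aho constraints of an instance. Add to $\pi(G)$ all atoms $A\to a$ with $a\in A\in\cS$. This changes none of the sets $\gen{A}$, but makes every $A\in\cS$ anchored. The canonical network of the enlarged set thus satisfies the Aho constraints and all copies of $\varphi$. So $\Real(\{\varphi\})$ is solvable in quadratic time.
\end{example}

\section{Realization by Restricted Networks}\label{sec:restricted}

We now return to Aho constraints alone and restrict the network instead. The biconnected components, or \emph{blocks}, of a DAG partition its arcs, and arcs on a common undirected cycle lie in the same block. A \emph{hybrid of a block} is a vertex with at least two incoming arcs in that block. The \emph{level} is the largest number of hybrids of a block, and a network is \emph{level-$k$} if its level is at most $k$. The upper bounds below count all hybrids of the network, so the results also hold if all hybrids lying in a block are counted.

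A network is \emph{binary} if hybrids have in-degree two and out-degree one, and all other non-leaf vertices have out-degree two. It is \emph{tree-child} if every non-leaf vertex has a child of in-degree one. It is \emph{normal} if, in addition, no arc $(u,v)$ is accompanied by a second directed path from $u$ to $v$.

Our lower bounds rest on the following lemma.

\begin{lemma}\label{lem:fork}
Let $y_1\neq y_2$ be children of $r$ that are both above a vertex $z$. Then the arcs $(r,y_1)$ and $(r,y_2)$ lie in the same block, and this block has a hybrid $h$ with $z\preceq h\preceq y_1$ and $h\preceq y_2$.
\end{lemma}
\begin{proof}
Take directed paths from $r$ to $z$ that begin with $(r,y_1)$ and $(r,y_2)$, respectively. Let $h$ be the first vertex after $r$ on the first path that also lies on the second. The two subpaths from $r$ to $h$ share only their ends and begin with different arcs. Hence they form an undirected cycle and enter $h$ by different arcs.
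\end{proof}

\begin{observation}\label{obs:twins}
In the reductions below we may require atoms $ab\to y$ with $a\neq b$. Each of them stands for the Aho constraint $(yy',ab)$, where $y'$ is an additional twin leaf of $y$. This constraint implies the atom. Conversely, take a network without the twins that satisfies the atoms and the other constraints, and whose leaves have in-degree one. Replace each leaf $y$ that has a twin by a new vertex with children $y$ and $y'$. The result satisfies all the Aho constraints, has the same hybrids, and remains binary or normal if the network was. We therefore omit twins when describing networks.
\end{observation}

In the next two lemmas, $F=(V,E)$ is a $3$-uniform hypergraph with $\nu\geq3$ vertices, and each edge is written in a fixed order $e=(i,j,l)$. All constructions take polynomial time.

\begin{lemma}\label{lem:red1}
There is a set $R$ of Aho constraints with the following properties. If $\chi(F)\leq2$, then a binary network with one hybrid strictly realizes $R$. Every DAG that strictly realizes $R$ has level at least $\chi(F)/2$ and a vertex with at least $\chi(F)$ children.
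\end{lemma}
\begin{proof}
Take leaves $s,t$, leaves $x_i,\bar x_i$ for $i\in V$, and leaves $u_e,\bar u_e$ for $e\in E$. For all $i\in V$ and all $e=(i,j,l)\in E$, respectively, require
\begin{gather*}
(sx_i,st),\qquad (x_i\bar x_i,st),\qquad (\bar x_it,st),\\
x_ix_j\to u_e,\qquad u_ex_l\to s,\qquad \bar x_i\bar x_j\to\bar u_e,\qquad \bar u_e\bar x_l\to t.
\end{gather*}

Let $V_1,V_2$ be the classes of a colouring without monochromatic edges. Distribute the leaves into three lists.
\begin{itemize}
\item \emph{Left:} the $x_i$ with $i\in V_1$; then the $u_e$ with $i\in V_1$ or $j\in V_1$; then $s$.
\item \emph{Right:} the $\bar x_i$ with $i\in V_2$; then the $\bar u_e$ with $i\in V_2$ or $j\in V_2$; then $t$.
\item \emph{Bottom:} the remaining $x_i$ and $\bar x_i$; then the remaining $u_e$ and $\bar u_e$.
\end{itemize}
Join a root $\rho$ to a hybrid $h$ by two paths. Attach the left list to the inner vertices of one path, one leaf per vertex and from top to bottom. Attach the right list to the other path in the same way. Below $h$, attach a binary caterpillar carrying the bottom list from top to bottom. This is a binary network with $\lca(st)=\rho$.

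Consider the left list followed by the bottom list. The LCA of two leaves in this sequence is the parent of the earlier one. It differs from $\rho$ and is above all later leaves. The same holds with the right list in place of the left one. Each of the pairs $sx_i$, $x_i\bar x_i$ and $\bar x_it$ lies in one of these two sequences, so the first three constraints hold. The leaf $u_e$ comes after the earlier of $x_i$ and $x_j$, so $x_ix_j\to u_e$ holds. Since $e\not\subseteq V_2$, one of $u_e$ and $x_l$ is in the left list, so $u_ex_l\to s$ holds. The barred atoms hold by symmetry.

Now let any DAG strictly realize $R$, and put $r=\lca(st)$. No child of $r$ is above both $s$ and $t$. By Lemma~\ref{lem:sound}, a vertex above all $x_i$ with $i\in e$ is above $s$, and a vertex above all $\bar x_i$ with $i\in e$ is above $t$. For each $i$, choose children $a_i,b_i,c_i$ of $r$ above $\lca(sx_i)$, $\lca(x_i\bar x_i)$ and $\lca(\bar x_it)$, respectively. The colouring $i\mapsto b_i$ has no monochromatic edge. So $r$ has at least $\chi(F)$ children.

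By Lemma~\ref{lem:fork}, all arcs $(r,a_i)$ lie in one block $B$, because each $a_i$ is above $s$. The arcs $(r,b_i)$ lie in $B$ as well, because $a_i$ and $b_i$ are above $x_i$. If $s\notin\CC(b_i)$, then $b_i\neq a_i$, and Lemma~\ref{lem:fork} gives a hybrid $h_i$ of $B$ that is above $x_i$ but not above $s$. Otherwise $t\notin\CC(b_i)$, so $b_i\neq c_i$, and we get a hybrid $h_i$ of $B$ above $\bar x_i$ but not above $t$. Colour $i$ by $h_i$ together with the case that applies. No edge is monochromatic, so $B$ has at least $\chi(F)/2$ hybrids.
\end{proof}

If the single hybrid may have many parents, the gap can be made much larger.

\begin{lemma}\label{lem:red2}
For each $K\geq2$ there is a set $R$ of Aho constraints on $O(K\nu+\nu^3)$ leaves with the following properties. If $\chi(F)\leq2$, then a network with one hybrid strictly realizes $R$. Otherwise, every DAG that strictly realizes $R$ has level at least $K/(2\nu+2)$.
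\end{lemma}
\begin{proof}
Take leaves $o,p,w$ and $s_k,t_k,x_{k,i},\bar x_{k,i},z_i,\bar z_i,u_e,\bar u_e$, where $1\leq k\leq K$, $i\in V$ and $e\in E$. Write $ab\to op$ for the two atoms $ab\to o$ and $ab\to p$. Require
\begin{enumerate}
\item[(i)] $(ab,op)$ for all pairs $ab$ of the form $s_kw$, $t_kw$, $s_kx_{k,i}$, $x_{k,i}\bar x_{k,i}$ or $\bar x_{k,i}t_k$;
\item[(ii)] $ab\to op$ for all distinct $a,b\in\{s_1,t_1,\dots,s_K,t_K\}$;
\item[(iii)] $x_{k,i}x_{k',i}\to z_i$ and $\bar x_{k,i}\bar x_{k',i}\to\bar z_i$ for all $i$ and $k\neq k'$;
\item[(iv)] $z_iz_j\to u_e$, \ $u_ez_l\to op$, \ $\bar z_i\bar z_j\to\bar u_e$ and $\bar u_e\bar z_l\to op$ for all $e=(i,j,l)$.
\end{enumerate}

Let $V_1,V_2$ be the classes of a colouring without monochromatic edges. Take a root $\rho$ with children $S_k,T_k$ for $1\leq k\leq K$, all of which are parents of a hybrid $h$. Attach $s_k$ and the $x_{k,i}$ with $i\in V_1$ to $S_k$. Attach $t_k$ and the $\bar x_{k,i}$ with $i\in V_2$ to $T_k$. Attach to $h$ the leaf $w$, the remaining $x_{k,i}$ and $\bar x_{k,i}$, the $z_i$ with $i\in V_2$, the $\bar z_i$ with $i\in V_1$, the $u_e$ with $i,j\in V_2$ and the $\bar u_e$ with $i,j\in V_1$. Attach all other leaves to $\rho$.

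Then $\lca(op)=\rho$, and each pair $ab$ in (i) has LCA $S_k$ or $T_k$. The left side of each required atom has LCA $\rho$ or $h$. Since no edge is monochromatic, the second case occurs only for atoms whose right side is a child of $h$. So all constraints hold.

Now suppose that $\chi(F)>2$, let a DAG strictly realize $R$, and put $r=\lca(op)$. No child of $r$ is above both $o$ and $p$. Hence no child of $r$ is above two of the leaves in (ii), above all $z_i$ with $i$ in an edge, or above all $\bar z_i$ with $i$ in an edge. Choose children $S_k$ and $T_k$ of $r$ above $\lca(s_kw)$ and $\lca(t_kw)$. Then $S_k\neq T_k$, and by Lemma~\ref{lem:fork} all arcs $(r,S_k)$ and $(r,T_k)$ lie in one block $B$.

Consider the $2\nu+2$ families $(s_k)_k$, $(t_k)_k$, $(x_{k,i})_k$ and $(\bar x_{k,i})_k$ with $i\in V$. A vertex \emph{singles out} $k$ if its cluster meets one of these families in exactly the member with index $k$. Each vertex singles out at most $2\nu+2$ indices. It thus suffices to show that every $k$ is singled out by a hybrid of $B$.

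If a child of $r$ other than $S_k$ is above $s_k$, then Lemma~\ref{lem:fork} gives a hybrid of $B$ between $s_k$ and $S_k$, and it singles out $k$. The same applies to $t_k$ and $T_k$. In the remaining case, (i) shows that $S_k$ is above all $x_{k,i}$ and $T_k$ is above all $\bar x_{k,i}$. Let $b_i$ be a child of $r$ above $\lca(x_{k,i}\bar x_{k,i})$. If $b_i\neq S_k$, colour $i$ red and take a hybrid $h_i$ of $B$ with $x_{k,i}\preceq h_i\preceq S_k$. Otherwise $b_i\neq T_k$; colour $i$ blue and take a hybrid $h_i$ of $B$ with $\bar x_{k,i}\preceq h_i\preceq T_k$. If no $h_i$ singles out $k$, then (iii) gives $z_i\preceq S_k$ for all red $i$ and $\bar z_i\preceq T_k$ for all blue $i$. Then no edge is monochromatic, contradicting $\chi(F)>2$.
\end{proof}

The third construction forces almost quadratically many hybrids.

\begin{lemma}\label{lem:red3}
For a graph $F=(V,E)$ with $\nu$ vertices there is a set $R$ of Aho constraints on $3\nu+4$ leaves with the following properties. If $q\geq\max\{2,\chi(F)\}$ and $q^2+4q+3\leq\nu$, then $R$ is strictly realized by a normal network with $q^2+4q+5$ non-leaf vertices in which no leaf is a hybrid. If a DAG of level $L$ strictly realizes $R$, then $\chi(F)\leq\sqrt L\,\ln\nu+1$.
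\end{lemma}
\begin{proof}
Let $\bar V=\{\bar v\mid v\in V\}$ be a copy of $V$. The leaves are the elements of $W=V\cup\bar V\cup\{s,t\}$, the twins of $s$ and $t$, and $\nu$ \emph{spare} leaves that occur in no constraint. For all $v,w\in V$ require
\[
(v\bar w,sv),\qquad(v\bar w,t\bar w),\qquad(sv,st),\qquad(t\bar w,st).
\]
For all $vw\in E$ require $vw\to t$ and $\bar v\bar w\to s$.

Partition $V$ into $q$ non-empty independent sets $I_1,\dots,I_q$. Form the Hasse diagram of the $q^2+4q+3$ sets
\[
I_c,\quad \bar I_d,\quad I_c\cup\bar I_d,\quad \{s\}\cup\bar V,\quad\{t\}\cup V,\quad \{s\}\cup\bar V\cup I_c,\quad\{t\}\cup V\cup\bar I_d,\quad W,
\]
where $1\leq c,d\leq q$. Each element of $W$ lies in a smallest one of these sets; attach it there as a leaf. Attach the spare leaves so that every set receives at least one. The network is then normal, and the twins add two non-leaf vertices. For $v\in I_c$ and $w\in I_d$,
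\[
\lca(v\bar w)=I_c\cup\bar I_d,\qquad \lca(sv)=\{s\}\cup\bar V\cup I_c,\qquad \lca(t\bar w)=\{t\}\cup V\cup\bar I_d,
\]
and $\lca(st)=W$. If $vw\in E$, then $c\neq d$, and so $\lca(vw)=\{t\}\cup V$ and $\lca(\bar v\bar w)=\{s\}\cup\bar V$. All constraints hold.

Now let a DAG of level $L$ strictly realize $R$, and put $r=\lca(st)$. For $v,w\in V$, choose children $y_1$ and $y_2$ of $r$ above $\lca(sv)$ and $\lca(t\bar w)$. Then $t\notin\CC(y_1)$ and $s\notin\CC(y_2)$, so $y_1\neq y_2$. Both are above $\lca(v\bar w)$. Lemma~\ref{lem:fork} gives a hybrid $h$ with $v,\bar w\in\CC(h)$ and $s,t\notin\CC(h)$. All these hybrids belong to one block, because every $y_1$ is above $s$. By the required atoms, $\CC(h)\cap V$ and $\CC(h)\cap\bar V$ are independent in the two copies of $F$.

Thus $V\times V$ is covered by at most $L$ products $I\times J$ of independent sets. For any non-empty $U\subseteq V$, one of these products satisfies $|I\cap U|\,|J\cap U|\geq|U|^2/L$. So $U$ has an independent subset of size at least $|U|/\sqrt L$. Removing such subsets repeatedly exhausts $V$ in at most $\sqrt L\,\ln\nu+1$ steps.
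\end{proof}

We combine the three constructions.

\begin{theorem}\label{thm:gaps}
Fix $k\geq1$ and $0<\varepsilon<1$. For a set $R$ of Aho constraints on $n$ leaves, it is NP-hard to distinguish the two cases in each row of the following table.
\begin{center}\normalfont
\begin{tabular}{l|p{6cm}|p{6.5cm}}
 & $R$ is strictly realized by & every DAG strictly realizing $R$ has\\ \hline
(1) & a binary network with one hybrid & level greater than $k$, and a vertex with more than $k$ children\\
(2) & a network with one hybrid & level at least $n^{1-\varepsilon}$\\
(3) & a normal network with at most $n^{\varepsilon}$ non-leaf vertices and hybrids & level at least $n^{2-\varepsilon}$
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
We may assume that $\nu$ is large, since instances of bounded size can be solved directly. Row~(1) follows from Lemma~\ref{lem:red1} and Theorem~\ref{thm:known}(2) with $c=2k$.

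For Row~(2), use Lemma~\ref{lem:red2} and Theorem~\ref{thm:known}(1) with $K=\nu^\gamma$, where $\gamma\geq2$ is an integer with $(\gamma-1)/(\gamma+1)>1-\varepsilon$. Then $n=O(\nu^{\gamma+1})$, and $K/(2\nu+2)\geq\nu^{\gamma-1}/4\geq n^{1-\varepsilon}$.

For Row~(3), use Lemma~\ref{lem:red3} and Theorem~\ref{thm:known}(3) with $\delta=\varepsilon/3$. If $\chi(F)\leq\nu^\delta$, then $q=\lfloor\nu^\delta\rfloor$ satisfies $q^2+4q+5\leq\min\{\nu,n^\varepsilon\}$. If $\chi(F)\geq\nu^{1-\delta}$, then $L\geq((\nu^{1-\delta}-1)/\ln\nu)^2\geq n^{2-\varepsilon}$.
\end{proof}

\begin{corollary}\label{cor:classes}
For every fixed $k\geq1$, it is NP-hard to decide whether a set of Aho constraints is strictly realized by a network with at most $k$ hybrids, by a level-$k$ network, or by a binary level-$k$ network. The same holds for binary networks, for tree-child networks and for normal networks.
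\end{corollary}
\begin{proof}
Row~(1) covers the first four classes. For the last two, start at a hybrid of a tree-child network and follow children of in-degree one down to a leaf. Different hybrids lead to different leaves. So there are at most $n<n^{2-\varepsilon}$ hybrids, and Row~(3) applies.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $\varepsilon>0$. Among the DAGs, or the networks, that strictly realize a given set of Aho constraints on $n$ leaves, it is NP-hard to approximate
\begin{enumerate}
\item the minimum number of hybrids, or the minimum level, within a factor of $n^{2-\varepsilon}$;
\item the minimum number of vertices within a factor of $n^{1-\varepsilon}$.
\end{enumerate}
Factors of $O(n^2)$ and $O(n)$, respectively, can be achieved in polynomial time.
\end{corollary}
\begin{proof}
We may assume $\varepsilon<1$. Apply Row~(3) with $\varepsilon/3$ in place of $\varepsilon$; unrealizable instances can be discarded by Corollary~\ref{cor:relations}. In the first case there is a solution with at most $n^{\varepsilon/3}$ hybrids and at most $2n$ vertices. In the second case, the level, the number of hybrids and the number of vertices are all at least $n^{2-\varepsilon/3}$. This proves the hardness statements.

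The canonical network has $O(n^2)$ vertices, and every solution has at least $n$. For hybrids and level, the optimum is zero exactly if a tree realizes the constraints, and then \textsc{Build} \cite{Aho} finds one. Otherwise the optimum is at least one, and we return the canonical network.
\end{proof}

The sets $R$ constructed in this section have no cycles when viewed as digraphs. For them, realization and strict realization coincide, so the hardness results hold for both notions.

\section{Discussion and Outlook}\label{sec:outlook}

The characterization of Lindeberg et al.\ extends to all Horn conditions on LCAs of arbitrary leaf sets. Unless $\mathrm{P}=\mathrm{NP}$, no other condition on well-defined LCAs can be added to the Aho constraints without losing tractability. Tractability is also lost for every positive bound on the level, although it holds for trees and for unrestricted networks. We close with the questions that our results leave open.

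\paragraph{Non-total Constraint Types.}
Theorem~\ref{thm:dichotomy} classifies $\Real^*(\Gamma)$ for all finite $\Gamma$, and $\Real(\Gamma)$ when the types are total. It does not classify $\Real(\Gamma)$ in general, and Example~\ref{ex:nontotal} shows that the boundary there is different. We have also assumed throughout that Aho constraints may appear in the input. Without them there may be further tractable cases.

\paragraph{One Hybrid versus Many.}
Rows~(2) and~(3) of Theorem~\ref{thm:gaps} come from different reductions. We do not know whether it is NP-hard to distinguish instances that need one hybrid from those that need $n^{2-\varepsilon}$. Our reductions also use constraints $(ab,cd)$ on four distinct leaves. It would be interesting to know whether realizability by level-$k$ networks becomes tractable for the triples of \cite{ELH}, in particular when they are dense.

\begin{thebibliography}{99}\small

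\bibitem{Aho} A.~V. Aho, Y. Sagiv, T.~G. Szymanski, J.~D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. \emph{SIAM J. Comput.} 10 (1981), 405--421.

\bibitem{Arm} W.~W. Armstrong. Dependency structures of data base relationships. \emph{Proc. IFIP Congress} (1974), 580--583.

\bibitem{BB} C. Beeri, P.~A. Bernstein. Computational problems related to the design of normal form relational schemas. \emph{ACM Trans. Database Syst.} 4 (1979), 30--59.

\bibitem{BHK} M. Bodirsky, M. Hils, A. Krimkevich. Tractable set constraints. arXiv:1104.1045 (2011).

\bibitem{BJO} M. Bodirsky, P. Jonsson, T. von Oertzen. Horn versus full first-order: complexity dichotomies in algebraic constraint satisfaction. \emph{J. Logic Comput.} 22 (2012), 643--660.

\bibitem{DRS} I. Dinur, O. Regev, C. Smyth. The hardness of 3-uniform hypergraph coloring. \emph{Combinatorica} 25 (2005), 519--535.

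\bibitem{DG} W.~F. Dowling, J.~H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. \emph{J. Logic Program.} 1 (1984), 267--284.

\bibitem{EH} P.~A. Ebert, M. Hellmuth. Inferring phylogenetic networks from required and forbidden LCA-constraints. arXiv:2605.03827 (2026).

\bibitem{ELH} P.~A. Ebert, A. Lindeberg, M. Hellmuth. Novel triple-based problems for the construction of phylogenetic networks via least common ancestors. arXiv:2606.24415 (2026).

\bibitem{FK} U. Feige, J. Kilian. Zero knowledge and the chromatic number. \emph{J. Comput. Syst. Sci.} 57 (1998), 187--199.

\bibitem{HLM} M. Hellmuth, A. Lindeberg, V. Moulton. Encoding phylogenetic networks with least common ancestor constraints. arXiv:2606.16963 (2026).

\bibitem{IP} R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.} 62 (2001), 367--375.

\bibitem{JLL} J. Jansson, R.~S. Lemence, A. Lingas. The complexity of inferring a minimally resolved phylogenetic supertree. \emph{SIAM J. Comput.} 41 (2012), 272--291.

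\bibitem{JNS} J. Jansson, N.~B. Nguyen, W.-K. Sung. Algorithms for combining rooted triplets into a galled phylogenetic network. \emph{SIAM J. Comput.} 35 (2006), 1098--1121.

\bibitem{KP} M. Kompatscher, T.~V. Pham. A complexity dichotomy for poset constraint satisfaction. arXiv:1603.00082 (2016).

\bibitem{LAMSH} A. Lindeberg, A. Alfonsson, V. Moulton, G.~E. Scholz, M. Hellmuth. Inferring DAGs and phylogenetic networks from least common ancestors. arXiv:2511.07965 (2025).

\bibitem{Lov} L. Lov\'asz. Coverings and colorings of hypergraphs. \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing} (1973), 3--12.

\bibitem{McK} J.~C.~C. McKinsey. The decision problem for some classes of sentences without quantifiers. \emph{J. Symbolic Logic} 8 (1943), 61--76.

\bibitem{Sch} T.~J. Schaefer. The complexity of satisfiability problems. \emph{Proc. 10th STOC} (1978), 216--226.

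\bibitem{SCHS} A.~V. Shanavas, M. Changat, M. Hellmuth, P.~F. Stadler. Unique least common ancestors and clusters in directed acyclic graphs. arXiv:2309.13634 (2023).

\bibitem{Wil} R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348 (2005), 357--365.

\bibitem{Zuc} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing} 3 (2007), 103--128.

\end{thebibliography}
\end{document}
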